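\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title{Elementary proofs of some supersolvability criteria\\ for saturated fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime, $\F$ a saturated fusion system on a finite $p$-group $S$, and $d$ a power of $p$ with $1<d<|S|$. Aseeri and Kaspczyk showed that $\F$ is supersolvable if all subgroups of $S$ of order $d$ are abelian and weakly $\F$-closed. Their proof depends on the model theorem and on the classification of finite simple groups. We give a short direct proof which uses only Alperin's fusion theorem, the extension axiom and textbook facts on coprime action. We also reprove their three other criteria.
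\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: fusion systems, supersolvable, weakly closed, essential subgroup, transvection.}
\footnotetext{Mathematics Subject Classification (2020): 20D10, 20D20.}}

\section{Introduction}

Let $p$ be a prime and $S$ a Sylow $p$-subgroup of a finite group $G$. The maps between subgroups of $S$ given by conjugation in $G$ form a category $\F_S(G)$, and the notion of a saturated fusion system axiomatizes the main properties of this category. We follow \cite{AKO} for terminology on fusion systems and \cite{Gorenstein, Huppert} for terminology on groups. Throughout, $p$ is a prime and all groups are finite.

Su \cite{Su} calls a saturated fusion system $\F$ on a $p$-group $S$ \textit{supersolvable} if $S$ has a series $1=S_0\le S_1\le\dots\le S_m=S$ of strongly $\F$-closed subgroups with cyclic factors. Extending work of Asaad \cite{Asaad} on $p$-nilpotency, Aseeri and Kaspczyk \cite{AK} obtained four sufficient conditions for supersolvability. We state them with their original letters. Our main purpose is to give an elementary proof of the deepest one, Theorem \ref{thmD}.

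The first criterion concerns groups. A subgroup $H$ of $G$ is \textit{pronormal} in $G$ if, for every $g\in G$, some element of $\langle H,H^g\rangle$ conjugates $H$ to $H^g$. It is \textit{weakly pronormal} in $G$ if $G=HK$ for some $K\le G$ with $H\cap K$ pronormal in $G$.

\begin{theoremA}\label{thmA}
\textnormal{(\cite[Theorem A]{AK})} Let $S$ be a Sylow $p$-subgroup of a group $G$, and let $d$ be a power of $p$ with $1<d<|S|$. If all subgroups of $S$ of order $d$ or $pd$ are abelian and weakly pronormal in $G$, then $\F_S(G)$ is supersolvable.
\end{theoremA}

The other criteria apply to arbitrary saturated fusion systems. One deals with the prime $2$, and one with maximal subgroups.

\begin{theoremA}\label{thmB}
\textnormal{(\cite[Theorem B]{AK})} Let $\F$ be a saturated fusion system on a $2$-group $S$, and let $d$ be a power of $2$ with $1<d<|S|$. Assume that all subgroups of $S$ of order $d$, and also those of order $2d$ when $S$ is nonabelian, are abelian and weakly $\F$-closed. Then $\F$ is supersolvable.
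\end{theoremA}

\begin{theoremA}\label{thmC}
\textnormal{(\cite[Theorem C]{AK})} Let $p$ be odd, and let $\F$ be a saturated fusion system on a $p$-group $S$ which is cyclic or has at least two abelian maximal subgroups. If all maximal subgroups of $S$ are weakly $\F$-closed, then $\F$ is supersolvable.
\end{theoremA}

The principal result is that, for odd primes, a condition on the subgroups of one arbitrary order is enough.

\begin{theoremA}\label{thmD}
\textnormal{(\cite[Theorem D]{AK})} Let $p$ be odd, let $\F$ be a saturated fusion system on a $p$-group $S$, and let $d$ be a power of $p$ with $1<d<|S|$. If all subgroups of $S$ of order $d$ are abelian and weakly $\F$-closed, then $\F$ is supersolvable.
\end{theoremA}

In \cite{AK}, the model theorem reduces Theorem \ref{thmD} to a statement on groups, and a minimal counterexample is then excluded in nine steps. These steps use Theorem \ref{thmC}, whose proof takes eight more steps, as well as structure theorems for $p$-groups whose subgroups of index $p^2$ are abelian. They also use a theorem on minimal non-$p$-closed groups that rests on the classification of finite simple groups. Zhang and Shen \cite[Theorem 4.4]{ZS} followed the same route with weak closure replaced by \textit{semi-invariance}, that is, invariance under $\Aut_\F(K)$ for every overgroup $K$ in $S$. We know of no earlier proof that avoids the classification.

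Our proof of Theorem \ref{thmD} needs none of these tools and no induction on fusion systems. The only real difficulty is to exclude an $\F$-essential subgroup $Q$ of order exactly $d$. A subgroup $R>Q$ of order $pd$ induces a transvection on $Q$. Together with a suitable conjugate, this transvection generates $SL_2(p)$. The central involution of $SL_2(p)$ extends to an $\F$-automorphism of $R$ which is trivial on $R/Q$. But weak closure forces this automorphism to be a scalar on $R/\Phi(R)$, so its order is a power of $p$, which is absurd. Weak closure is used only through semi-invariance, so the version of Zhang and Shen is proved as well.

Several ingredients come from earlier work. From \cite{AK} we take the plan of testing supersolvability on $S$ and the essential subgroups, and the observation that these subgroups have order at least $d$. The use of the involution has a forerunner in the matrix calculation of \cite[Lemma 2.11]{AK}. Lemma \ref{transvections} is a classical fact about transvections; compare \cite[Theorem 3.8.1]{Gorenstein} and Oliver's \cite[Lemma 1.11]{Oliver}, which is applied in \cite{AK} to prove Theorem \ref{thmC}. Lemma \ref{fixed_order} is a form of a result derived in \cite[Lemma 2.8]{AK} from work of Skiba, and actions of this kind were also studied by Berkovich and Isaacs \cite{BI}. We prove both lemmas in full. The new point is Lemma \ref{key}: by working with just two transvections and extending only as far as $R$, we need no information on the structure of $S/Q$ or of the whole group $\Aut_\F(Q)$.

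\section{Preliminaries}

The first two lemmas state the standard results that we quote.

\begin{lemma}\label{coprime}
Let $\alpha$ be an automorphism of a $p$-group $P$ whose order is prime to $p$. Each of the following conditions implies that $\alpha=1$.
\begin{enumerate}
\item[\textnormal{(1)}] \textnormal{(\cite[Theorem 5.1.4]{Gorenstein})} $\alpha$ acts trivially on $P/\Phi(P)$.
\item[\textnormal{(2)}] \textnormal{(\cite[Theorem 5.3.2]{Gorenstein})} $\alpha$ acts trivially on the factors of an $\alpha$-invariant normal series of $P$.
\item[\textnormal{(3)}] \textnormal{(\cite[Kapitel IV, Satz 5.12]{Huppert}, \cite[Theorems 5.2.4 and 5.3.10]{Gorenstein})} $\alpha$ fixes all elements of order $p$ and, if $P$ is a nonabelian $2$-group, all elements of order $4$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{fusion}
Let $\F$ be a saturated fusion system on a $p$-group $S$.
\begin{enumerate}
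\item[\textnormal{(1)}] \textnormal{(Alperin's fusion theorem, \cite[Part I, Theorem 3.5]{AKO})} If no subgroup of $S$ is $\F$-essential, then every morphism in $\F$ is a restriction of an element of $\Aut_\F(S)$.
\item[\textnormal{(2)}] \textnormal{(Extension axiom, \cite[Part I, Proposition 2.5]{AKO})} If $Q$ is fully $\F$-normalized, $Q\le R\le N_S(Q)$ and $\zeta\in\Aut_\F(Q)$ centralizes $\Aut_R(Q)$, then $\zeta$ extends to a morphism $R\to S$ in $\F$.
\end{enumerate}
\end{lemma}

By definition, an $\F$-essential subgroup $Q$ is proper in $S$, fully $\F$-normalized and $\F$-centric (so that $C_S(Q)\le Q$), and $\Out_\F(Q)$ has a strongly $p$-embedded subgroup. Here $M<X$ is \textit{strongly $p$-embedded} in $X$ if $p$ divides $|M|$ but does not divide $|M\cap M^g|$ for any $g\in X\setminus M$.

\begin{lemma}\label{embedded}
If a group $X$ has a strongly $p$-embedded subgroup $M$, then every $p$-element $t\ne1$ of $X$ has a conjugate $t^g$ such that $\langle t,t^g\rangle$ is not a $p$-group. In particular, $X$ has no normal Sylow $p$-subgroup.
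\end{lemma}

\begin{proof}
If $T$ is a Sylow $p$-subgroup of $M$, then $N_X(T)\le M$, so $T$ is a Sylow $p$-subgroup of $X$. Hence every nontrivial $p$-subgroup of $X$ lies in exactly one conjugate of $M$. We may assume that $t\in M$. Take $g\in X\setminus M$. If $\langle t,t^g\rangle$ were a $p$-group, the conjugate of $M$ containing it would equal both $M$ and $M^g$, whereas $M\ne M^g$.
\end{proof}

We call an automorphism $\tau$ of an additively written abelian $p$-group a \textit{transvection} if the image of $\tau-1$ has order $p$ and is centralized by $\tau$.

\begin{lemma}\label{transvections}
Let $\tau$ and $\sigma$ be transvections of an abelian $p$-group $Q$. Then $H:=\langle\tau,\sigma\rangle$ is a $p$-group or is isomorphic to $SL_2(p)$.
\end{lemma}

\begin{proof}
Write $\tau(x)=x+f(x)u$ and $\sigma(x)=x+g(x)v$, where $u,v\in Q$ have order $p$ and $f,g\colon Q\to\mathbb{F}_p$ are homomorphisms with $f(u)=g(v)=0$. Put $V:=\langle u,v\rangle$. If $f(v)=0$, then $H$ acts trivially on the factors of $0\le\langle v\rangle\le V\le Q$, so it is a $p$-group by Lemma \ref{coprime} (2). The case $g(u)=0$ is symmetric.

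Otherwise $(f,g)\colon Q\to\mathbb{F}_p^2$ maps $V$ isomorphically onto $\mathbb{F}_p^2$, so that $Q=V\oplus(\ker f\cap\ker g)$. As $H$ centralizes the second summand, it acts faithfully on $V$. In the basis $u,v$, its generators have the matrices
\[
\begin{pmatrix}1&f(v)\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\g(u)&1\end{pmatrix}.
\]
Their powers are all the upper and lower unitriangular matrices, and these generate $SL_2(p)$.
\end{proof}

\begin{lemma}\label{scalar}
An automorphism of a $p$-group $P$ which leaves every maximal subgroup invariant acts as a scalar on the $\mathbb{F}_p$-space $P/\Phi(P)$.
\end{lemma}

\begin{proof}
Every subspace is an intersection of hyperplanes and hence is invariant. So every nonzero vector is an eigenvector.
\end{proof}

For a group $A$, let $A'A^{p-1}$ be the subgroup generated by all commutators and $(p-1)$-th powers. As is customary in the study of $p$-supersolvable groups, we consider the subgroup
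\[
A^*:=O^p(A'A^{p-1})
\]
generated by the $p'$-elements of $A'A^{p-1}$. If $A^*=1$, then $A'A^{p-1}$ is a normal Sylow $p$-subgroup of $A$.

\begin{lemma}\label{fixed_order}
Let $P$ be a $p$-group and $d$ a power of $p$ with $1<d<|P|$. Assume that $A\le\Aut(P)$ leaves invariant all subgroups of order $d$, and also those of order $2d$ if $P$ is a nonabelian $2$-group. Then $A^*=1$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a $p'$-element of $A'A^{p-1}$. If $X\le P$ and all its maximal subgroups are $A$-invariant, then $A$ acts on $X/\Phi(X)$ by scalars (Lemma \ref{scalar}). So $\alpha$ is trivial on $X/\Phi(X)$, and it centralizes $X$ by Lemma \ref{coprime} (1).

Let $x\in P$ be one of the elements mentioned in Lemma \ref{coprime} (3), and choose $R\le P$ of order $pd$ with $x\in R$. The maximal subgroups of $R$ are $A$-invariant. If $R$ is $A$-invariant too, then taking $X=R$ shows that $\alpha$ fixes $x$. If not, then $P$ is not a nonabelian $2$-group, so $x$ has order $p$. Moreover, $R$ is not generated by its maximal subgroups, so it is cyclic. Thus $\langle x\rangle$ is characteristic in the maximal subgroup of $R$, and we may take $X=\langle x\rangle$. In both cases $\alpha$ fixes $x$, and therefore $\alpha=1$.
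\end{proof}

The next lemma takes the place of \cite[Lemma 2.6]{AK}.

\begin{lemma}\label{criterion}
Let $\F$ be a saturated fusion system on a $p$-group $S$. If $\Aut_\F(Q)^*=1$ whenever $Q$ is $\F$-essential or $Q=S$, then $\F$ is supersolvable.
\end{lemma}

\begin{proof}
If $Q$ were $\F$-essential, then $\Out_\F(Q)$ would have a normal Sylow $p$-subgroup, against Lemma \ref{embedded}. So, by Lemma \ref{fusion} (1), every subgroup of $S$ invariant under $A:=\Aut_\F(S)$ is strongly $\F$-closed.

Take a maximal chain of $A$-invariant subgroups of $S$. Its terms are normal in $S$ because $\mathrm{Inn}(S)\le A$, and each factor is an irreducible $\mathbb{F}_pA$-module. The normal $p$-subgroup $A'A^{p-1}$ has nonzero fixed points on such a module, so it acts trivially. Thus $A$ acts by commuting operators of order dividing $p-1$. These are simultaneously diagonalizable over $\mathbb{F}_p$, so each factor has order $p$.
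\end{proof}

\section{Proofs of the main results}

We begin with Theorem \ref{thmD}. The following lemma is the heart of its proof.

\begin{lemma}\label{key}
Let $p$ be odd, let $\F$ be a saturated fusion system on a $p$-group $S$, and let $R\le S$ be such that all maximal subgroups of $R$ are $\Aut_\F(R)$-invariant. If $Q$ and $U$ are distinct abelian maximal subgroups of $R$, then $Q$ is not $\F$-essential.
\end{lemma}

\begin{proof}
Assume that $Q$ is $\F$-essential. As $Q$ is abelian, we have $C_S(Q)=Q$ and $\Aut_\F(Q)\cong\Out_\F(Q)$. For $r\in N_S(Q)$, let $c_r$ denote the automorphism $x\mapsto rxr^{-1}$ of $Q$.

Choose $y\in U\setminus Q$ and put $\tau:=c_y$, so that $\Aut_R(Q)=\langle\tau\rangle\ne1$. Since $\tau$ centralizes $Q\cap U$, which has index $p$ in $Q$, the image of $\tau-1$ has order $p$. This image lies in $[U,Q]\le Q\cap U$. Hence $\tau$ is a transvection. By Lemmas \ref{embedded} and \ref{transvections}, $\tau$ and one of its conjugates generate a subgroup of $\Aut_\F(Q)$ isomorphic to $SL_2(p)$. As $p$ is odd, this subgroup has a central involution $\zeta$.

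By Lemma \ref{fusion} (2), $\zeta$ extends to a morphism $\varphi\colon R\to S$ in $\F$. For $r\in R$, the element $\varphi(r)$ normalizes $\varphi(Q)=Q$, and
\[
c_{\varphi(r)}=\zeta c_r\zeta^{-1}=c_r .
\]
Thus $\varphi(r)\in rC_S(Q)=rQ$. This shows that $\varphi\in\Aut_\F(R)$ and that $\varphi$ is trivial on $R/Q$. By Lemma \ref{scalar}, $\varphi$ acts on $R/\Phi(R)$ as a scalar, and this scalar is $1$ because $R/Q$ is a nonzero quotient of $R/\Phi(R)$. So $\varphi$ has $p$-power order by Lemma \ref{coprime} (1). This is impossible, since its restriction $\zeta$ has order $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $Q$ be $\F$-essential or equal to $S$. Since $C_S(Q)\le Q$, no abelian subgroup of $S$ properly contains $Q$. Hence $|Q|\ge d$.

Suppose that $|Q|=d$, so that $Q$ is $\F$-essential. Choose $R\le S$ of order $pd$ containing $Q$. Then $R$ is nonabelian, so it has a maximal subgroup $U\ne Q$. All maximal subgroups of $R$ are abelian and weakly $\F$-closed, and this contradicts Lemma \ref{key}.

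Therefore $|Q|>d$, and Lemma \ref{fixed_order} gives $\Aut_\F(Q)^*=1$. By Lemma \ref{criterion}, $\F$ is supersolvable.
\end{proof}

The same lemmas give Theorems \ref{thmC} and \ref{thmB}.

\begin{proof}[Proof of Theorem \ref{thmC}]
If $S$ is cyclic, the series $1\le S$ has the required properties. Otherwise, two abelian maximal subgroups of $S$ intersect in a central subgroup of index $p^2$. An $\F$-essential subgroup $Q$ would satisfy $Z(S)<Q<S$, and hence $|S:Q|=|Q:Z(S)|=p$. It would thus be an abelian maximal subgroup of $S$, which Lemma \ref{key} with $R=S$ forbids. So there are no $\F$-essential subgroups. Lemma \ref{fixed_order} with $d=|S|/p$ gives $\Aut_\F(S)^*=1$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $Q$ be $\F$-essential or equal to $S$. All subgroups of $S$ of order $2d$ are abelian and $C_S(Q)\le Q$, so $|Q|\ge2d$. Lemma \ref{fixed_order} gives $\Aut_\F(Q)^*=1$, and Lemma \ref{criterion} applies.
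\end{proof}

For Theorem \ref{thmA}, and only there, we need a variant of Lemma \ref{fixed_order}. It restates a result of Asaad \cite[Theorem 3.2 and Corollary 3.4]{Asaad_c} which is quoted in \cite{AK}. We give a proof to keep the paper self-contained.

\begin{lemma}\label{supplemented}
Let $P$ be a normal $p$-subgroup of a group $N$, and let $d$ be a power of $p$ with $1<d<|P|$. Assume that, for each $U\le P$ of order $d$ or $pd$, there is $L\le N$ with $N=UL$ and $U\cap L\trianglelefteq N$. Then $N^*$ centralizes $P$.
\end{lemma}

\begin{proof}
In this proof, ``normal'' means normal in $N$. The normal subgroup $B:=N^*$ centralizes every chief factor of $N$ of order $p$. It is generated by $p'$-elements, so Lemma \ref{coprime} applies to its actions. Whenever we have chosen a normal subgroup $Y\le P$ and a subgroup $U\le Y$ of order $d$ or $pd$, we take $L$ as in the hypothesis and put $W:=(Y\cap L)\Phi(Y)$. Then $Y=U(Y\cap L)=UW$, and $W$ is normal because it is normalized by $Y$ and by $L$.

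\medskip
(1) \textit{Every normal subgroup $X\le P$ with $|X|\le d$ lies in a normal subgroup $Y\le P$ of order $pd$.}

There is a chief factor $Y/Y_0$ of $N$ with $X\le Y_0<Y\le P$ and $|Y_0|\le d<|Y|$. Suppose that $|Y|>pd$, and choose $U$ of order $pd$ with $Y_0<U<Y$. Then $W\not\le Y_0$ and $\Phi(Y)\le Y_0$, so $Y=WY_0=(Y\cap L)Y_0$. Hence $U=(U\cap L)Y_0$ is normal, which is impossible.

\medskip
(2) \textit{$B$ centralizes every normal subgroup $Y\le P$ of order $pd$.}

Otherwise $[Y,B]\not\le\Phi(Y)$ by Lemma \ref{coprime} (1). Let $T$ be maximal among the normal subgroups with $\Phi(Y)\le T\le Y$ and $[Y,B]\not\le T$. Choose a maximal subgroup $U$ of $Y$ which contains $T$ but not $[Y,B]$. The maximality of $T$ gives $U\cap L\le T$. As $|Y\cap L:U\cap L|=p$, the group $WT/T$ has order $p$, and the maximality of $T$ now gives $[Y,B]\le WT$. So $B$ centralizes $Y/WT$ and $WT/T$. By Lemma \ref{coprime} (2) it centralizes $Y/T$, a contradiction.

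\medskip
(3) \textit{$B$ centralizes $P$.}

Otherwise, let $Y\le P$ be minimal among the normal subgroups not centralized by $B$. By (1) and (2), we have $|Y|>pd$. The normal subgroup $C:=C_Y(B)$ contains every normal subgroup properly contained in $Y$, and in particular $\Phi(Y)$. By Lemma \ref{coprime} (2) and (3), we have $|Y:C|>p$, and some $x\in Y\setminus C$ has order at most $p^2$. Thus $\langle x\rangle C$ lies in a maximal subgroup of $Y$. Inside that maximal subgroup, choose $U$ of order $pd$ with $x\in U$. Since $UC<Y=UW$, we have $W\not\le C$ and so $W=Y$. This forces $Y\le L$. Then $U=U\cap L$ is normal, so $x\in U\le C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $\F:=\F_S(G)$, let $Q$ be $\F$-essential or equal to $S$, and put $N:=N_G(Q)$. As in the proof of Theorem \ref{thmB}, we have $|Q|\ge pd$.

Given $U\le Q$ of order $d$ or $pd$, choose $K\le G$ such that $G=UK$ and $T:=U\cap K$ is pronormal in $G$. For $L:=K\cap N$, we have $N=UL$ and $U\cap L=T$. If $g\in N$, then $T$ and $T^g$ are conjugate in the $p$-group $J:=\langle T,T^g\rangle\le Q$. So $J=T\Phi(J)$, which gives $J=T$. Hence $T\trianglelefteq N$.

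By Lemma \ref{supplemented}, $N^*$ centralizes $Q$. The natural epimorphism $N\to\Aut_\F(Q)$ maps $N^*$ onto $\Aut_\F(Q)^*$, so $\Aut_\F(Q)^*=1$. Lemma \ref{criterion} completes the proof.
\end{proof}

\end{document}
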